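\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\APX}{\mathsf{APX}_1}
\newcommand{\APC}{\mathsf{APC}_1}
\newcommand{\PV}{\mathsf{PV}_1}
\newcommand{\rwPHP}{\mathsf{rwPHP}}
\newcommand{\Log}{\mathsf{Log}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
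\newcommand{\cT}{\mathcal{T}}
\newcommand{\hL}{\widehat{\mathcal{L}}}
\newcommand{\hS}{\widehat{\mathcal{S}}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\ran}{\operatorname{range}}
\newcommand{\Closed}{\operatorname{Closed}}

\title{Approximate Counting and Infinite Models: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bounded arithmetic theory $\APX$ adds four axioms for approximate counting to Cook's theory $\PV$. Korten, Li, Oliveira, and Ren recently showed that relativized $\APX$ does not prove the retraction weak pigeonhole principle, and more generally that it proves no finite combinatorial principle that fails in an infinite structure. Their proof grows a random partial matching between a finite universe and the infinite structure. Its main step shows that two decision trees can be run in either order with almost the same effect on the matching.

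We give a simpler proof of both theorems. We use the finite universe as a \emph{cache} for the infinite structure: every point always holds an element, and a missing element overwrites the point chosen for it by a random hash function. It then suffices to compare two runs of a single decision tree, started from caches that differ at one point.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context and Motivation}

How much does probabilistic reasoning add to deterministic polynomial-time reasoning? In bounded arithmetic the latter is represented by Cook's theory $\PV$ \cite{Coo75}. Je\v{r}\'abek's theory $\APC$ \cite{Jer07} obtains a notion of probability from the dual weak pigeonhole principle. Chen, Li, Oliveira, and Williams \cite{CLOW26} proposed a more economical theory $\APX$, which has a symbol $\P$ for the approximate acceptance probability of a circuit and four axioms about it. They left open whether $\APX$ proves the retraction weak pigeonhole principle $\rwPHP$, which says that no scheme compresses all $n$-bit strings by one bit without loss. This principle is a theorem of $\APC$.

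Korten, Li, Oliveira, and Ren \cite{KLOR26} answered the relativized question in the negative. They did so by proving an analogue for $\APX$ of a theorem of Riis \cite{Rii94} (see also M\"uller \cite{Mul21}): an infinite counterexample to a principle rules out a proof of its finite version. The obstacle is that a random string is a witness to $\rwPHP$ with probability at least $1/2$. An adversary that wants to hide all witnesses must therefore report false probabilities, and keep them consistent under adaptive questioning. The construction and analysis of such an adversary in \cite[Section~6.1]{KLOR26} is the technical core of that paper, and we know of no other proof. In this note we describe an adversary that is easier to define and to analyze.

\subsection{Results}

Let $\cL$ be a finite language of function symbols, where constants count as functions of arity zero. For each $f\in\cL$, the language $\hL$ has a symbol $\widehat f$ with an additional first argument, which stands for the size of the universe. Given an $\cL$-formula $\phi$ with equality, $\phi^{[N]}$ is obtained by bounding all quantifiers by $N$ and replacing each $f(\cdot)$ by $\widehat f(N,\cdot)$. The formula $\Closed_{\hL}(N)$ is the conjunction of $\forall\bar x<N\;\widehat f(N,\bar x)<N$ over all $f\in\cL$. The finite version of the principle $\exists\bar x\,\phi(\bar x)$ is
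\[
\Theta_\phi\;:=\;\forall N\ge1\;\bigl(\Closed_{\hL}(N)\to\exists\bar x<N\;\phi^{[N]}(\bar x)\bigr).
\]
We reprove the following results. The relativized theories are recalled in Section~\ref{sec:prelim}.

\begin{theorem}[{\cite[Theorem~1.9]{KLOR26}}]\label{thm:riis}
For every $\cL$-formula $\phi(\bar x)$, of any quantifier complexity, such that $\exists\bar x\,\phi(\bar x)$ is false in some infinite structure, we have $\APX(\hL)\nvdash\Theta_\phi$.
\end{theorem}

For oracles $f$ and $g$ that shorten and lengthen strings by one bit, respectively, let
\[
\rwPHP(f,g)\;:=\;\forall k\in\Log\;\exists w\in\zo^k\;\bigl(\|f(w)\|\ge k\lor g(f(w))\ne w\bigr).
\]

\begin{theorem}[{\cite[Theorem~1.5]{KLOR26}}]\label{thm:rwphp}
$\APX(f,g)\nvdash\rwPHP(f,g)$.
\end{theorem}

\begin{corollary}[{\cite[Corollary~1.12]{KLOR26}}]\label{cor:dichotomy}
For a sentence $\exists\bar x\,\phi(\bar x)$ that is true in all non-empty finite $\cL$-structures, these conditions are equivalent: \emph{(1)} $\APX(\hL)\vdash\Theta_\phi$; \emph{(2)} $\PV(\hL)\vdash\Theta_\phi$; \emph{(3)} the sentence is true in all infinite $\cL$-structures.
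\end{corollary}

Our argument also recovers the quantitative game bound of \cite{KLOR26}, in a slightly better form (Remark~\ref{rem:game}). Beyond elementary logic and probability, it uses only Herbrand's theorem and the Azuma--Hoeffding inequality.

\subsection{Techniques}

\paragraph{The earlier proof.}
Herbrand's theorem turns a proof into an \emph{inspector} who asks about a structure on $[N]$ and about acceptance probabilities of decision trees. The adversary of \cite{KLOR26} answers by extending a partial matching between $[N]$ and an infinite counterexample $\cM$. A query may create pairs from either side, so every point of $[N]$ and every element of $\cM$ gets its own random order on possible partners. Probabilities are estimated by sampling. The analysis passes through three auxiliary sequences of estimates and rests on an order-swapping lemma for two trees. That lemma is proved by interleaving the trees, reducing to swaps of two queries, and reducing again to swaps of two matching operations.

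\paragraph{A cache instead of a matching.}
Our adversary holds a \emph{total} injection $\pi\colon[N]\to\cM$ from the start, so the arguments of a query always have a meaning. If the value $u$ of the query is outside the range of $\pi$, the adversary writes $u$ at the point $\lambda(u)$ and discards what was there. Here $\lambda\colon\cM\to[N]$ is one random function. The point $\lambda(u)$ does not depend on which points are occupied, or on when $u$ is requested.

Suppose now that $u$ is loaded just before a tree is run. The run is unaffected until it either uses the point $\lambda(u)$, which is unlikely, or asks for $u$ itself. In the second case it would have loaded $u$ at the same point anyway, and the two runs merge. Thus a load changes the acceptance probability of a shallow randomized tree very little in expectation. Polynomially many loads leave it almost unchanged, and one martingale bound shows that the sampled answers are close to it.

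\paragraph{Relation to earlier work.}
Answering queries through a partial embedding into an infinite structure goes back to Riis \cite{Rii94}. From \cite{KLOR26} we take the overall plan: extract an inspector, fix global randomness, answer counting queries by sampling, and compare the answers with probabilities defined by the final state. The translation of circuits into trees and the rounding in Section~\ref{sec:transfer} also follow that paper. Naming elements by random labels is familiar from Shoup's generic group model \cite{Sho97}, and comparing runs that agree until an unlikely event is standard in cryptography \cite{BR06}. What is new here is the overwriting adversary and Lemma~\ref{lem:prefetch}, which together remove the need for the priority orders and the order-swapping lemma. We also obtain both theorems directly from one consistency statement (Proposition~\ref{prop:transfer}), with no translation of proofs between theories.

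\medskip
\noindent\textbf{AI Methodology.} This note, including its proofs, was produced by an AI model. It has not been checked by a human referee or a proof assistant.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Notation}

We write $[N]=\{0,\dots,N-1\}$ and $\|x\|$ for the length of a string. Numbers are written in binary, so $\|2^n\|=n+1$. The quantifier $\forall k\in\Log$ ranges over lengths of strings. We use the same letter for a structure and its universe.

\subsection{The Relativized Theory \texorpdfstring{$\APX$}{APX1}}

We follow the definitions in \cite[Section~3]{KLOR26}. Let $F$ be a finite set of oracle symbols, each with a \emph{length axiom} that gives a polynomial bound on its output length. For $F=\hL$ these axioms are $\|\widehat f(w,\bar x)\|\le\|w\|$. For $F=\{f,g\}$ they are $\|f(w)\|=\|w\|-1$ (for non-empty $w$) and $\|g(w)\|=\|w\|+1$. The counting symbol has the length axiom $\|\P(C,\Delta)\|\le\|C\|+2\|\Delta\|$.

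The theory $\PV(F,\P)$ is universally axiomatized, and its terms denote polynomial-time algorithms with oracles $F$ and $\P$. Any choice of these oracles that obeys the length axioms makes the binary strings a model of $\PV(F,\P)$.

Below, $C$ ranges over Boolean circuits with $F$-gates and no $\P$-gates. The circuit $\Fix_b(C)$ has the constant $b$ in place of the last input of $C$ and is otherwise the same. We write $\P_\delta(C)$ for $\P(C,\Delta)$ when $\delta=1/\|\Delta\|$, and $\beta$ is likewise the reciprocal of a length. The theory $\APX(F)$ consists of $\PV(F,\P)$ and four universal \emph{counting axioms}:
\begin{description}[itemsep=1pt]
\item[Basic.] $\P_\delta(C)$ is a rational number in $[0,1]$.
\item[Boundary.] When $C$ reads none of its inputs, $\P_\delta(C)$ equals the bit that $C$ outputs.
\item[Precision Consistency.] $|\P_{\delta_1}(C)-\P_{\delta_2}(C)|\le\delta_1+\delta_2+\beta$.
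\item[Local Consistency.] $\bigl|\P_\delta(C)-\frac12\P_\delta(\Fix_0(C))-\frac12\P_\delta(\Fix_1(C))\bigr|\le2\delta+\beta$.
\end{description}
Adding symbols to $F$ gives an extension of the theory. The next fact follows by induction on formulas.

\begin{observation}\label{obs:interval}
Let $\cK$ be a model of $\PV(\hL)$ with an element $\nu\ge1$ that satisfies $\Closed_{\hL}(\nu)$. The elements below $\nu$, with the operations $\widehat f(\nu,\cdot)$, form a non-empty $\cL$-structure $\cK_\nu$. An $\cL$-sentence $\theta$ is true in $\cK_\nu$ if and only if $\theta^{[\nu]}$ is true in $\cK$.
\end{observation}

\subsection{Witnessing and Concentration}

\begin{theorem}[Herbrand; see \cite{Bus98}]\label{thm:herbrand}
If a set of universal sentences, in a language with equality and at least one constant, has no model, then some finite set of ground instances of these sentences has no model.
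\end{theorem}

\begin{theorem}[Azuma--Hoeffding; see \cite{McD98}]\label{thm:azuma}
Let $b_1,\dots,b_s$ be random bits adapted to a filtration $(\mathcal F_j)$, and let $\mu_j=\E[b_j\mid\mathcal F_{j-1}]$. For every $\gamma>0$ we have $\Pr\bigl[\,|\frac1s\sum_j(b_j-\mu_j)|>\gamma\,\bigr]\le2e^{-2\gamma^2s}$.
\end{theorem}

\section{Infinite Models and the Limits of \texorpdfstring{$\APX$}{APX1}}

Section~\ref{sec:adversary} constructs the adversary and makes no reference to arithmetic. Section~\ref{sec:transfer} turns the adversary into a consistency statement, from which Sections~\ref{sec:riis} and~\ref{sec:rwphp} read off the results. Throughout, $\cM$ is an infinite $\cL$-structure and $a$ is the largest arity in $\cL$. Passing to a substructure, we may assume that $\cM$ is countable.

\subsection{An Adversary from an Infinite Model}\label{sec:adversary}

A \emph{table query} is an expression $f(\bar x)$, where $f\in\cL$ and $\bar x$ is a tuple of points of $[N]$. Its possible answers are the points of $[N]$. A \emph{tree} is a decision tree that makes table queries and outputs a bit.

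\begin{definition}[Inspectors]
An \emph{$(N,m,h)$-inspector} is a deterministic adaptive strategy that asks at most $m$ queries. Each is either a table query or a \emph{counting query}. A counting query is a distribution $\cT$ on trees of height at most $h$, and its answer is a number in $[0,1]$.
\end{definition}

\begin{definition}[States]
A \emph{state} is an injection $\pi\colon[N]\to\cM$. It determines an $\cL$-structure $\cA_\pi$ on $[N]$ as follows. If $f^{\cM}(\pi(\bar x))=\pi(y)$ for some $y$, then the entry $f(\bar x)$ of $\cA_\pi$ is $y$, and we call this entry \emph{genuine}. All other entries are $0$.
\end{definition}

\begin{theorem}[Adversary]\label{thm:adversary}
Let $m,h\ge1$ and $0<\eps\le1$. Put $s=\lceil2\eps^{-2}\ln(4m)\rceil$ and suppose that $N>4(a+1)(mhs)^2$. For every $(N,m,h)$-inspector there are answers to its queries, a state $\pi$, and a function $v$ from trees to $\zo$ with the following properties.
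\begin{enumerate}[label=\emph{(\roman*)},itemsep=1pt]
\item Every table query asks for a genuine entry of $\cA_\pi$ and is answered by that entry.
\item The answer to a counting query $\cT$ is the average output of $s$ trees from the support of $\cT$, run on $\cA_\pi$. These runs read only genuine entries.
\item The answer to a counting query $\cT$ is within $\eps$ of $\E_{T\sim\cT}[v(T)]$.
\end{enumerate}
\end{theorem}

Given a function $\lambda\colon\cM\to[N]$, a state $\sigma$, and an element $u\notin\ran(\sigma)$, let $\sigma+u$ be the state that maps $\lambda(u)$ to $u$ and agrees with $\sigma$ elsewhere. To \emph{serve} a table query $f(\bar x)$ in the state $\sigma$, we do the following.
\begin{quote}
Compute $u=f^{\cM}(\sigma(\bar x))$. If $u\notin\ran(\sigma)$, \emph{load} $u$ by replacing $\sigma$ with $\sigma+u$. Answer with the point that now holds $u$.
\end{quote}
To \emph{run} a tree $T$ from $\sigma$ is to serve its queries one after another, starting in $\sigma$. Write $\out(T,\sigma)$ for the resulting output, and let
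\[
\mu(\cT,\sigma)=\E_{T\sim\cT}[\out(T,\sigma)].
\]
Both quantities depend on $\lambda$. The key fact is that loading an element ahead of time rarely matters.

\begin{lemma}[Prefetching]\label{lem:prefetch}
Fix a state $\sigma$, an element $u\notin\ran(\sigma)$, a tree $T$ of height at most $h$, and the values of $\lambda$ outside $u$. Then $\out(T,\sigma+u)=\out(T,\sigma)$ for all but at most $(a+1)h$ values of $\lambda(u)$.
\end{lemma}

\begin{proof}
Run $T$ from $\sigma$, and pause at a leaf or at the first query whose value in $\cM$ is $u$. Let $B$ contain the arguments and answers of the queries served so far, and the arguments of the pending query if there is one. Then $|B|\le(a+1)h$. Since $\lambda(u)$ has not been read, $B$ does not depend on it. Suppose that $\lambda(u)\notin B$.

We claim that, up to the pause, the run from $\sigma+u$ follows the same path, and is in the state $\tau+u$ whenever the first run is in the state $\tau$. The states $\tau$ and $\tau+u$ agree on $B$, so the next query has the same value $w$ in both runs. Before the pause we have $w\ne u$. If $w\in\ran(\tau)$, then the point holding $w$ is in $B$, so both runs answer with this point and load nothing. If $w\notin\ran(\tau)$, then both runs load $w$ at the point $\lambda(w)\in B$ and answer with it, and $(\tau+u)+w=(\tau+w)+u$. This proves the claim.

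If the pause is at a leaf, we are done. Otherwise the pending query has the value $u$ in both runs. The first run loads $u$, and the second already has it. Both answer $\lambda(u)$ and are now in the state $\tau+u$, so they coincide from here on.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adversary}]
The adversary chooses the values of $\lambda$ independently and uniformly, and starts in an arbitrary fixed state $\pi_0$. It serves each table query of the inspector. On a counting query $\cT$, it repeats the following $s$ times: draw $T\sim\cT$ with new coins, and run $T$ from the current state, keeping all loads. It answers with the average of the $s$ outputs. We let $\pi$ be the final state and put $v(T)=\out(T,\pi)$. We show that (i)--(iii) hold with positive probability.

A \emph{step} is the serving of one table query, whether it comes from the inspector or from a sampled tree. There are at most $K=mhs$ steps. Let $\pi_t$ be the state after step $t$, and put $\eta=(a+1)K^2/N<1/4$. A step is \emph{fresh} if it loads an element that has not been loaded before. The \emph{history} before a step consists of the trees drawn and the values of $\lambda$ read so far. It determines the play so far, the current state, and the element that the step loads, if any. The adversary reads $\lambda$ only in order to load, and hence:
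\begin{quote}
$(\ast)$ Given the history before a fresh step that loads $u$, and all values of $\lambda$ outside $u$, the point $\lambda(u)$ is uniform in $[N]$.
\end{quote}

\smallskip\noindent\emph{Part I: Points in use are not overwritten.}
A point is \emph{in use} at step $t$ if it is an argument of this step, or an argument or answer of an earlier step. At most $(a+1)K$ points are in use. By $(\ast)$ and a union bound, except with probability $\eta$ no fresh step overwrites a point in use.

In that case every load is fresh, by induction on $t$. Indeed, an element loaded before step $t$ was put at a point that has been in use ever since, and no load so far has overwritten such a point. So the element is still present, and step $t$ does not load it. It follows that no point in use is ever overwritten. Thus $f^{\cM}(\pi(\bar x))=\pi(y)$ whenever a step answers $f(\bar x)$ by $y$, which gives (i) and (ii).

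\smallskip\noindent\emph{Part II: Probabilities barely move.}
If the $i$-th query is a counting query $\cT_i$, let
\[
D_i=\sum_t\bigl|\mu(\cT_i,\pi_t)-\mu(\cT_i,\pi_{t-1})\bigr|,
\]
where $t$ ranges over the fresh steps made after this query was asked. Otherwise let $D_i=0$. The history before such a step determines $\cT_i$, $\pi_{t-1}$, and the element $u$ with $\pi_t=\pi_{t-1}+u$. Apply $(\ast)$ and Lemma~\ref{lem:prefetch} to each tree in the support of $\cT_i$. This shows that, given the history, the $t$-th term has expectation at most $(a+1)h/N$. Hence $\E[D_i]\le(a+1)hK/N$. By Markov's inequality and $s\eps\ge2$,
\[
\Pr[\exists i\;D_i>\eps/2]\le\frac{2m(a+1)hK}{\eps N}=\frac{2\eta}{s\eps}\le\eta .
\]

\smallskip\noindent\emph{Part III: Samples are accurate.}
Condition on $\lambda$ and on the trees drawn before the $i$-th query, and suppose that this query is a counting query $\cT_i$. Let $T_1,\dots,T_s$ be the trees drawn for it, and let $\sigma_j$ be the state from which $T_j$ is run. The answer is $p_i=\frac1s\sum_j\out(T_j,\sigma_j)$. Given $T_1,\dots,T_{j-1}$, the state $\sigma_j$ is fixed and the bit $\out(T_j,\sigma_j)$ has mean $\mu(\cT_i,\sigma_j)$. By Theorem~\ref{thm:azuma},
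\begin{equation}\label{eq:sample}
\Bigl|p_i-\frac1s\sum_{j=1}^s\mu(\cT_i,\sigma_j)\Bigr|\le\frac\eps2
\end{equation}
except with probability $2e^{-s\eps^2/2}\le1/(2m)$.

\smallskip
All the failure probabilities add up to at most $2\eta+1/2<1$. Fix an outcome with no failure. Only fresh steps change the state, by Part~I, so each $\mu(\cT_i,\sigma_j)$ is within $D_i\le\eps/2$ of $\mu(\cT_i,\pi)=\E_{T\sim\cT_i}[v(T)]$. Together with \eqref{eq:sample}, this gives (iii).
\end{proof}

\begin{remark}[The game bound]\label{rem:game}
Let $\phi$ be quantifier-free and $\cM\models\forall\bar x\,\neg\phi$. In the game $\mathcal G_\phi(N;m,h,\eps)$ of \cite[Definition~6.2]{KLOR26} the inspector asks only counting queries, and the adversary finally presents a partial structure. Apply Theorem~\ref{thm:adversary} with $\eps/2$ in place of $\eps$, and present the genuine entries of $\cA_\pi$. They embed into $\cM$, so they contain no witness to $\phi$. Properties (ii) and (iii) give the deterministic and mixture consistency required by the game. Thus no inspector strategy wins, and as the game has finite length, the adversary has a winning strategy. Here $s\le18\eps^{-2}\ln(2m)$, so it suffices that
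\[
N\ge1300\,(a+1)\,m^2h^2\eps^{-4}(\ln(2m))^2 .
\]
The bound in \cite[Theorem~6.3]{KLOR26} has $10^5(a+1)^2$ in place of $1300\,(a+1)$.
\end{remark}

\subsection{From the Adversary to Consistency}\label{sec:transfer}

An \emph{implementation} of a set $F$ of oracle symbols is a polynomial-time algorithm that, given $N=2^n\ge2$ and a call to a symbol of $F$, computes a return value using table queries over $[N]$. We require the time bound and the length axioms to hold whatever answers the algorithm receives. Each state $\pi$ then defines oracles $F_\pi$, by running the implementation on $\cA_\pi$. Fix an implementation and a new constant $\nu$.

\begin{definition}[Safe sentences]
Let $\chi$ be a quantifier-free formula in the language of $\PV(F)$. The sentence $\forall\bar y\,\chi(\nu,\bar y)$ is \emph{safe} if the following holds for all $N=2^n\ge2$, all states $\pi$, and all strings $\bar y$. If evaluating the terms of $\chi(N,\bar y)$ with the oracles $F_\pi$ reads only genuine entries of $\cA_\pi$, then $\chi(N,\bar y)$ is true with these oracles.
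\end{definition}

\begin{proposition}\label{prop:transfer}
The theory $\APX(F)$ together with all safe sentences has a model.
\end{proposition}

\begin{proof}
All these sentences are universal. By Theorem~\ref{thm:herbrand}, it suffices to find a model of an arbitrary finite set $\Gamma$ of their ground instances.

\smallskip\noindent\emph{The inspector.}
Let $N=2^n$. For a circuit $C$ and an input $z$, let $T_{C,z}$ be the tree that evaluates $C(z)$ gate by gate, using the implementation at the oracle gates. Let $\cT_C$ be the distribution of $T_{C,z}$ for uniform $z$. Since $T_{\Fix_b(C),z}=T_{C,zb}$, we have
\begin{equation}\label{eq:mix}
\cT_C=\tfrac12\cT_{\Fix_0(C)}+\tfrac12\cT_{\Fix_1(C)}.
\end{equation}
The inspector evaluates all terms occurring in $\Gamma$, with $\nu=N$. It handles a call to $F$ by running the implementation. It handles a call $\P(C,\Delta)$ by asking the counting query $\cT_C$ and rounding the answer to a nearest multiple of $2^{-\lceil\log_2\|\Delta\|\rceil}$. The rounded value obeys the length axiom of $\P$, and the rounding error is at most $1/(2\|\Delta\|)$. If $C$ is not a circuit or $\Delta$ is empty, the inspector uses the value $0$. When a call is repeated, it reuses the earlier value.

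The set $\Gamma$ is fixed and all returned values obey the length axioms. So there is a polynomial $q=q(n)\ge1$ that bounds the number of queries, the heights of the trees, and the lengths $\|\Delta\|$, whatever the answers are. For large $n$, Theorem~\ref{thm:adversary} applies with $m=h=q$ and $\eps=1/(2q)$. Fix the answers, the state $\pi$, and the function $v$ that it provides.

\smallskip\noindent\emph{The model.}
Take the binary strings, with $\nu=N$ and the oracles $F_\pi$. Let $\P$ have the values used by the inspector, and the value $0$ on all other arguments. This is a model of $\PV(F,\P)$. By (i), each term of $\Gamma$ has the value that the inspector computed, and its evaluation reads only genuine entries. Hence the instances of safe sentences in $\Gamma$ are true.

It remains to check the instances of the counting axioms. The Basic axiom is clear. If $C$ reads none of its inputs, then on $\cA_\pi$ all trees $T_{C,z}$ give the output bit of $C$. By (ii) the answer to $\cT_C$ is this bit, and rounding does not change it. This is the Boundary axiom. Finally, put $p(C)=\E_{T\sim\cT_C}[v(T)]$. By (iii), every term $\P_\delta(C)$ occurring in $\Gamma$ satisfies
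\[
|\P_\delta(C)-p(C)|\le\eps+\delta/2\le\delta .
\]
Precision Consistency follows at once. So does Local Consistency, because \eqref{eq:mix} gives $p(C)=\frac12p(\Fix_0(C))+\frac12p(\Fix_1(C))$.
\end{proof}

\subsection{Finite Combinatorial Principles}\label{sec:riis}

\begin{proof}[Proof of Theorem~\ref{thm:riis}]
Take an infinite model of $\forall\bar x\,\neg\phi$ and add Skolem functions. This gives a finite language $\mathcal S\supseteq\cL$, an infinite $\mathcal S$-structure $\cM$, and a quantifier-free $\mathcal S$-formula $\psi$ such that $\forall\bar y\,\psi$ is true in $\cM$ and logically implies $\forall\bar x\,\neg\phi$. We use the preceding sections with $\mathcal S$ in place of $\cL$.

Implement $F=\hS$ as follows. A call $\widehat f(N,\bar x)$ with $\bar x$ in $[N]$ returns the answer to the table query $f(\bar x)$, and every other call returns $0$. The sentence $\nu\ge1$ and the conjuncts of $\Closed_{\hS}(\nu)$ are safe, since they hold for every state.

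The sentence $\forall\bar y<\nu\;\psi^{[\nu]}(\bar y)$ is safe as well. Suppose that $\bar y$ lies in $[N]$ and that evaluating the terms of $\psi^{[N]}(\bar y)$ reads only genuine entries. By induction, each term $t$ of $\psi$ satisfies $\pi(t^{\cA_\pi}(\bar y))=t^{\cM}(\pi(\bar y))$. As $\pi$ is injective, each equation in $\psi$ has the same truth value at $\bar y$ in $\cA_\pi$ as at $\pi(\bar y)$ in $\cM$. So $\psi^{[N]}(\bar y)$ is true.

Proposition~\ref{prop:transfer} gives a model $\cK$ of $\APX(\hS)$, and hence of $\APX(\hL)$, in which these sentences hold. By Observation~\ref{obs:interval}, $\cK_\nu$ satisfies $\forall\bar y\,\psi$, and therefore $\forall\bar x\,\neg\phi$. By the same observation, $\Theta_\phi$ fails in $\cK$ at $N=\nu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
Clearly (2) implies (1), and (1) implies (3) by Theorem~\ref{thm:riis}. If (3) holds, then $\exists\bar x\,\phi$ is true in every non-empty structure. By Observation~\ref{obs:interval}, $\Theta_\phi$ is then true in every model of $\PV(\hL)$, which gives (2).
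\end{proof}

\subsection{The Retraction Weak Pigeonhole Principle}\label{sec:rwphp}

\begin{proof}[Proof of Theorem~\ref{thm:rwphp}]
We use the same infinite structure as \cite{KLOR26}. Let $\cL=\{e_0,e_1,d\}$, and let $\cM$ be $\mathbb N$ with $e_b(u)=2u+b$ and $d(u)=\lfloor u/2\rfloor$. Identify $[N]$ with $\zo^n$. For $b\in\zo$ and $x,y\in\zo^n$, implement $F=\{f,g\}$ by
\[
f(bx)=e_b(x),\qquad
g(y)=\begin{cases}0\,d(y)&\text{if }e_0(d(y))=y,\\ 1\,d(y)&\text{otherwise,}\end{cases}
\]
where juxtaposition is concatenation and $e_0,e_1,d$ are table queries. On all other lengths, $f$ deletes the last bit, if there is one, and $g$ appends a zero. The length axioms hold. We claim that
\begin{equation}\label{eq:retract}
\forall w\;\bigl(\|w\|=\|\nu\|\;\to\;\|f(w)\|<\|\nu\|\land g(f(w))=w\bigr)
\end{equation}
is safe. Let $w=bx$ have length $\|N\|=n+1$, so that $\|f(w)\|=n$. Evaluating $g(f(w))$ reads the entries $y=e_b(x)$, $x'=d(y)$, and $y'=e_0(x')$. If they are genuine, then
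\[
\pi(y)=2\pi(x)+b,\qquad\pi(x')=\pi(x),\qquad\pi(y')=2\pi(x).
\]
Since $\pi$ is injective, $x'=x$, and $y'=y$ exactly when $b=0$. Hence $g(f(w))=bx=w$, as claimed. By Proposition~\ref{prop:transfer}, some model of $\APX(f,g)$ satisfies \eqref{eq:retract}. In that model $\rwPHP(f,g)$ fails at $k=\|\nu\|$.
\end{proof}

With $x+bN$ in place of $bx$, the same proof applies to the formulation of the principle for maps between $[2N]$ and $[N]$ that receive $N$ as an argument.

\end{document}
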